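\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thmint}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\imm}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\mf}{\mathfrak}
\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\mathrm i}

\title{On Compact Locally Homogeneous lcK Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
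Compact homogeneous non-K\"ahler lcK manifolds are Vaisman, but locally homogeneous ones need not be. We classify the exceptions in every dimension, with no assumption on the transitive group. Up to finite covers, they are the Inoue surfaces, the Oeljeklaus--Toma manifolds with one complex place, and one family attached to quadratic extensions of totally real fields. This settles the classification of solvmanifolds with a left-invariant lcK structure. We also determine when these metrics solve the first Einstein equation of a Gauduchon connection.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold is \emph{locally homogeneous} if the holomorphic isometries of its universal cover act transitively. This class contains the compact quotients of Lie groups with a left-invariant Hermitian structure, and it supplies many of the explicit metrics of locally conformally K\"ahler (lcK) geometry. For instance, in the study of Gauduchon connections by Barbaro and Otiman \cite{bo}, the conditions imposed on the Ricci forms tend to force a K\"ahler or a Vaisman metric, and the example which escapes this pattern is Tricerri's locally homogeneous metric on an Inoue surface. In this paper we determine all compact locally homogeneous lcK manifolds which lie outside Vaisman geometry.

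For surfaces the answer follows from \cite{wall,tri,bel}. In higher dimension, it was known under restrictions on the group. Non-K\"ahler lcK manifolds are Vaisman if they are compact and homogeneous \cite{hk,gmo}, or nilmanifolds with invariant complex structure \cite{saw}. On the other hand, the Oeljeklaus--Toma (OT) manifolds of type $(r,1)$ are lcK solvmanifolds with no Vaisman metric \cite{ot,kas}. Almost abelian groups were treated in \cite{ao}. More recently, Kanda \cite{kan} showed that for a class of groups $\R^m\ltimes\R^k$, including all those with $m\le2$, non-Vaisman examples come from the OT construction. He asks why examples are so scarce, and why they involve number theory. We refer to \cite{aos} for a survey.

Our main result, proved in Section \ref{sec:lattices}, gives the complete list. Its statement needs one family besides the classical ones. These manifolds $S(K,U)$, described in Section \ref{sec:prelim}, are quotients of $\HH\times\B^q\times\C$, where $\HH$ is the upper half-plane and $\B$ is the complex $2$-ball. Here $K$ is a quadratic extension of a totally real field, has exactly two real embeddings, and $U$ is a group of units of $K$.

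\begin{thmint}\label{thm:main}
Let $(M^n,J,\omega)$ be a compact locally homogeneous lcK manifold with Lee form $\theta\neq0$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $\theta\wedge J\theta-dJ\theta$ is a Vaisman metric on $M$.
\item $M$ is finitely covered by an OT manifold of type $(n-1,1)$.
\item $n=2$ and $M$ is finitely covered by an Inoue surface $S^+$ with real parameter.
\item $n=2q+2\geq4$ and $M$ is finitely covered by a manifold $S(K,U)$.
\end{enumerate}
Conversely, the covering manifolds in \textup{(ii)--(iv)} carry locally homogeneous lcK metrics, and no Vaisman metric.
\end{thmint}

Solvability and arithmeticity are thus conclusions. If $\pi_1(M)$ is not virtually solvable then $M$ is Vaisman, and in odd dimension the OT manifolds are the only exceptions up to finite covers. The metric in (i) is again locally homogeneous, and such Vaisman structures are described in \cite{ahk}. For solvmanifolds, case (i) consists of finite quotients of Kodaira--Thurston manifolds \cite{gom}, so Theorem \ref{thm:main} lists all solvmanifolds with a left-invariant non-K\"ahler lcK structure.

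We then return to the first Ricci form $\Ric^{t,1}$ of the Gauduchon connection $\nabla^t$, where $t=1$ is the Chern connection and $t=-1$ the Bismut connection. In Section \ref{sec:einstein} we obtain the following.

\begin{thmint}\label{thm:einstein}
Suppose that $(M,J,\omega)$ is as in Theorem \ref{thm:main} and admits no Vaisman metric. Then $\Ric^{t,1}=f\omega$ for some function $f$ if and only if either \textup{(ii)} holds and $t=\frac n{n-1}$, or \textup{(iii)} holds and $t=3$. In both cases $f=0$.
\end{thmint}

The proof of Theorem \ref{thm:main} has three parts. In Section \ref{sec:lee}, integral identities show that outside case (i) the universal cover is a flat bundle of vector spaces over a homogeneous bounded domain. There are many such spaces, and the main work is to decide which ones have compact quotients. In Section \ref{sec:weights}, the rational structure given by a lattice excludes non-compact simple factors of the group, then domains which are not products of balls, and finally three-step nilradicals. In Section \ref{sec:lattices} we recover the number field. The passage from a lattice to a field follows \cite{kan}, and the case of an abelian nilradical is essentially contained in \cite{dub,dv,kan}.

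\section{Preliminaries}\label{sec:prelim}

Manifolds are connected and $n\geq2$. A Hermitian form $\omega$ is \emph{lcK} if $d\omega=\theta\wedge\omega$ for a closed one-form $\theta$, and \emph{Vaisman} if moreover $\theta\ne0$ is parallel. We use $dd^c=2\ii\partial\bar\partial$ and set
$$\beta=-dJ\theta,\qquad \tau=\theta\wedge J\theta\geq0 .$$
On the universal cover $\tilde M$ we write $\theta=-dh$. Then $\beta=dd^ch$, and $\tilde\omega=e^h\omega$ is K\"ahler. An lcK metric on a compact manifold with $\omega=\beta+\tau$ and $\|\theta\|=1$ is Vaisman, see \cite[Proposition 3.2.2]{ist} or \cite[Section 2]{bo}.

\subsection{The models}
Let $K$ be a number field with $r\geq1$ real embeddings and one pair of complex ones, and let $U$ have finite index in the group of totally positive units. Through the embeddings, $\OO_K\rtimes U$ acts affinely on $\HH^r\times\C$. The quotient is an \emph{OT manifold of type $(r,1)$} \cite{ot}, and for $r=1$ it is an Inoue surface $S^0$. A locally homogeneous lcK metric is given by $e^h=\prod(\imm z_i)^{-1}$ and $\tilde\omega=dd^c(|\zeta|^2+e^h)$.

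Now let $\B=\{(z,\xi)\in\C^2:\imm z>|\xi|^2\}$ and $q\geq0$. On $X_q=\HH\times\B^q\times\C$ we use coordinates $(z_0;z_j,\xi_j;\zeta)$, $1\le j\le q$, and put $\rho_0=\imm z_0$, $\rho_j=\imm z_j-|\xi_j|^2$. The maps
\begin{equation}\label{eq:N}
\begin{aligned}
z_0&\mapsto z_0+a, & \zeta&\mapsto\zeta+bz_0+\tfrac12ab+t_0,\\
\xi_j&\mapsto\xi_j+a_j,\qquad & z_j&\mapsto z_j+2\ii\bar a_j\xi_j+\ii|a_j|^2+t_j,
\end{aligned}
\end{equation}
with $a,b,t_0,t_j\in\R$ and $a_j\in\C$, form a product $N_q$ of $q+1$ Heisenberg groups. It is simply transitive on each level set of $(\rho_0,\dots,\rho_q)$. It is normalized by the diagonal maps
\begin{equation}\label{eq:A}
(z_0;z_j,\xi_j;\zeta)\mapsto(\alpha_0z_0;\,|\alpha_j|^2z_j,\,\alpha_j\xi_j;\,\gamma\zeta),\qquad \alpha_0>0,\ \alpha_j\in\C^*,\ \gamma\in\R^*,
\end{equation}
which multiply $a,b,t_0,a_j,t_j$ by $\alpha_0,\gamma/\alpha_0,\gamma,\alpha_j,|\alpha_j|^2$. Let $A_q$ consist of those with $\gamma=\prod_{j\ge1}|\alpha_j|^{-2}$. The group $G_q=A_q\ltimes N_q$ is transitive on $X_q$ with compact isotropy. Set
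$$e^h=\rho_0^{-1}\prod_{j\geq1}\rho_j^{-2},\qquad \tilde\omega=dd^c\Big(\frac{(\imm\zeta)^2}{\rho_0}+e^h\Big).$$
The first summand is plurisubharmonic, strictly so in $\zeta$, and $N_q$ changes it by pluriharmonic functions. The second is $N_q$-invariant and strictly plurisubharmonic on $\HH\times\B^q$. The group $A_q$ multiplies both by $\gamma^2/\alpha_0$. Hence $e^{-h}\tilde\omega$ is a $G_q$-invariant lcK metric.

A lattice of $G_0$ is generated, up to conjugation, by a lattice of $N_0$ and a map $(z_0,\zeta)\mapsto(\alpha_0z_0,\zeta+t_0)$ with $t_0\in\R$. The quotient is an \emph{Inoue surface $S^+$ with real parameter} \cite{ino}, and the metric is that of \cite{tri}.

For $q\geq1$, let $F$ be a totally real field of degree $q+1$. Let $K/F$ be a quadratic extension with involution $x\mapsto x^*$ and exactly two real embeddings, $\sigma_0$ and $\sigma_0\circ *$. An example is $K=\Q(\sqrt[4]2)$. Choose $0\neq\delta\in\OO_K$ with $\delta^*=-\delta$, and let $\sigma_1,\dots,\sigma_q$ be the embeddings with $\imm\sigma_j(\delta)>0$. To $(x,t)\in\OO_K\times\OO_F$ we associate the map \eqref{eq:N} with
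\begin{equation}\label{eq:Lambda}
a=\sigma_0(x),\quad b=2\sigma_0(\delta x^*),\quad a_j=|\sigma_j(\delta)|^{1/2}\sigma_j(x),\quad t_0=\sigma_0(t),\quad t_j=\sigma_j(t).
\end{equation}
These maps compose as $(x,t)(y,s)=(x+y,\,t+s+\delta(x^*y-xy^*))$, so they form a lattice $\Lambda\subset N_q$. Let $U$ have finite index in the group of units of $K$ which are positive at both real places. Embed it in $A_q$ by $\alpha_j=\sigma_j(u)$, $0\le j\le q$. Since $u$ has norm one, $\gamma=\sigma_0(uu^*)$, so $u$ acts on $\Lambda$ by $(x,t)\mapsto(ux,uu^*t)$. By Dirichlet's theorem $U$ is a lattice in $A_q$. Thus $\Lambda\rtimes U$ is a torsion-free cocompact lattice in $G_q$, and we define
$$S(K,U)=(\Lambda\rtimes U)\backslash X_q,$$
omitting $\sigma_0$ and $\delta$ from the notation. For other higher-dimensional analogues of $S^+$, see \cite{mo,pet}.

\subsection{Homogeneous domains and lattices}
We shall use the following classical results.

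\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} A homogeneous K\"ahler manifold is a holomorphic bundle over a homogeneous bounded domain, whose fibre is the product of a flat homogeneous K\"ahler manifold and a compact one \cite{dn}.

\item\label{F2} A homogeneous bounded domain $D$ is contractible, and $\Aut(D)^0$ is the identity component of a real linear algebraic group. Suppose that a split solvable subgroup is simply transitive, and identify its Lie algebra with $T_oD$. This algebra is $\mf a\oplus\n_D$, where $\n_D$ is the derived algebra and $\mf a$ is its orthogonal complement for the Bergman metric. The subalgebra $\mf a$ is abelian and has a basis $A_1,\dots,A_r$, with dual basis $e_1,\dots,e_r$, such that
$$\n_D=\bigoplus_i(\R Z_i\oplus E_i)\oplus\bigoplus_{i<j}(X_{ij}\oplus Q_{ij}),$$
where $\mf a$ acts on the summands by $e_i$, $\frac12e_i$, $\frac12(e_i-e_j)$, $\frac12(e_i+e_j)$. Moreover $JZ_i=A_i$, the bracket $E_i\times E_i\to\R Z_i$ is non-degenerate, $Q_{ij}=[X_{ij},Z_j]$, and $[x,[x,Z_j]]$ is a non-zero multiple of $Z_i$ for $0\neq x\in X_{ij}$. We write $\dim_\R E_i=2k_i$. If all $X_{ij}$ vanish, then $D$ is the product of the balls $\{\imm z>|\xi|^2\}\subset\C^{1+k_i}$, and $\n_D$ acts by Heisenberg translations. See \cite{ps,kane}.

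\item\label{F3} Let $\Gamma$ be a cocompact lattice in a connected Lie group $G$. If no non-trivial compact factor of a Levi subgroup acts trivially on the radical, then $\Gamma$ meets the nilradical in a lattice \cite{mos,geng}.

\item\label{F4} For such a lattice, in any finite-dimensional representation of $G$, the Zariski closure of the image of $\Gamma$ contains the images of the non-compact simple factors of a Levi subgroup (Borel density, see \cite{dani}).
\end{enumerate}

\section{The Lee form of locally homogeneous lcK metrics}\label{sec:lee}

From now on $M$ is as in Theorem \ref{thm:main}. Let $G$ be the identity component of the group of all holomorphic isometries of $\tilde M$. It is transitive with compact isotropy, and $\Gamma=\pi_1(M)\cap G$ has finite index in $\pi_1(M)$. So $\Gamma$ is a cocompact lattice and $G$ is unimodular. As $\theta$ is invariant, there is a homomorphism $\chi\colon G\to\R$ with $h\circ g=h+\chi(g)$. Local scalar invariants of $(J,\omega)$ are constant, so integral identities between them hold pointwise.

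For a closed $2j$-form $\kappa$, $m\geq1$ and $k=n-m-j\geq0$, Stokes' theorem applied to $J\theta\wedge\beta^{m-1}\wedge\kappa\wedge\omega^k$ gives
\begin{equation}\label{eq:stokes}
\int_M(\beta-k\tau)\wedge\beta^{m-1}\wedge\kappa\wedge\omega^k=0 .
\end{equation}

\begin{prop}\label{prop:dichotomy}
The form $\beta$ is semipositive, of complex rank $\nu$ with $0<\nu<n$. Put $w=n-\nu$. Then either $\beta+\tau$ is a Vaisman metric, or $\theta$ vanishes on $\F=\ker\beta$ and the leaves of $\F$ are flat K\"ahler manifolds.
\end{prop}

\begin{proof}
Semipositivity follows from \cite[Lemma 2.1]{go}; we include a short argument. Suppose that the least eigenvalue of $\beta$ is $-\lambda_0<0$. For $\lambda>\lambda_0$ set $\alpha=\beta+\lambda\omega>0$ and $\omega'=\alpha+\tau$. Then $d\omega'=\theta\wedge\omega'$, so $\int(\beta-(n-1)\tau)\wedge\omega'^{\,n-1}=0$. Since $\alpha^n=\omega'^{\,n}-n\tau\wedge\omega'^{\,n-1}$, this reads
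$$\int_M\alpha^n=\lambda\int_M\omega\wedge\omega'^{\,n-1}\geq\lambda\int_M\omega\wedge\alpha^{n-1}.$$
Hence the least eigenvalue $\lambda-\lambda_0$ of $\alpha$ is at least $\lambda/n$, which fails for $\lambda$ near $\lambda_0$.

Now take $\kappa=1$ in \eqref{eq:stokes}. The cases $m=1$ and $m=n$ give $0<\nu<n$. If $\theta|_\F\neq0$, then $\tau\wedge\beta^\nu\neq0$, and the case $m=\nu+1$ gives $\nu=n-1$. Then $\beta+\tau$ is an lcK metric with Lee form $\theta$. Since $\beta$ is degenerate, $\theta$ has norm one for it, so it is Vaisman.

Suppose that $\theta|_\F=0$. Then the leaves are K\"ahler and $\tau\wedge\beta^{\nu-1}$ is a constant multiple of $\beta^\nu$. The case $m=\nu$ shows that $\beta^\nu=w\,\tau\wedge\beta^{\nu-1}$. Substituting back in \eqref{eq:stokes}, we get
$$\frac jw\int_M\beta^\nu\wedge\kappa\wedge\omega^{w-j}=0$$
for every closed $2j$-form $\kappa$ with $1\le j\le w$. The integrand depends only on the restriction of $\kappa$ to the leaves. Choose a unitary connection on $\F$ extending the Levi-Civita connection of the leaves, and take for $\kappa$ its Chern forms. For $\kappa=c_1$ we see that the constant scalar curvature of the leaves is zero. This suffices if $w=1$. For $w\geq2$ we use the standard Chern--Weil formulas for K\"ahler metrics \cite[Chapter 2]{besse}. On a leaf, $c_1^2\wedge\omega^{w-2}$ is now a non-zero multiple of $\|\Ric\|^2\omega^w$, so $\Ric=0$. Then $c_2\wedge\omega^{w-2}$ is a non-zero multiple of $\|R\|^2\omega^w$, so $R=0$.
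\end{proof}

Until the end of Section \ref{sec:lattices} we assume that the second alternative holds.

\begin{prop}\label{prop:split}
There are a homogeneous bounded domain $D$, a real symplectic vector space $(W,\Omega)$ of dimension $2w$, and a diffeomorphism $\tilde M\simeq D\times W$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The function $h$ comes from a strictly plurisubharmonic function on $D$.
\item Over $b\in D$ we have $J=J_D\oplus J_b$, where $J_b$ is a linear complex structure on $W$ compatible with $\Omega$. Its $(0,1)$-space $P(b)\subset W_\C$ depends holomorphically on $b$.
\item $G=G_1\ltimes W$, where $W$ acts by translations. The subgroup $G_1\subset\Aut(D)^0\times GL(W)$ is transitive on $D$ with compact isotropy, and $g^*\Omega=e^{\chi(g)}\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the base.} Pull $J\theta$ back to a left-invariant one-form on $G$, and let $H$ be the identity component of its coadjoint stabilizer. The isotropy group of $\tilde M$ is connected, so it lies in $H$, and the leaves are the fibres of $\pi\colon\tilde M\to D=G/H$. Both $\beta$ and $h$ descend to $D$.

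On the leaf over $b$ consider the map $x\mapsto d\pi(T_x^{0,1}\tilde M)\subset(T_bD)_\C$. It is holomorphic because $T^{0,1}\tilde M$ is involutive. It takes values in the Siegel space of $(T_bD,\beta)$, which is a bounded domain. The leaf is complete and flat, so the map is constant by Liouville's theorem. Thus $J$ descends, and $(D,\beta)$ is a homogeneous K\"ahler manifold.

For small $\varepsilon>0$ we have $\varepsilon\tau<\beta$ on $D$, so $-e^{-\varepsilon h}$ is negative and strictly plurisubharmonic. It is constant on the fibres in \ref{F1}, which are therefore points. Hence $D$ is a homogeneous bounded domain. As $D$ is contractible, the leaves are simply connected, so they are isometric to $\C^w$.

\emph{Step 2: parallel transport is affine.} The distribution $\F^\perp$ is a connection for $\pi$. It is complete by $G$-invariance, and its parallel transport is symplectic for $\tilde\omega$ because $d\tilde\omega=0$. Fix a leaf and a holomorphic coordinate $b$ of a chart of $D$. The variation of the complex structure of the leaves along the horizontal lift $v$ of $\partial_b$ is given by the tensor $\mu=\bar\partial v|_\F$. This tensor is bounded on the leaf, since the stabilizer of the leaf acts on it transitively by isometries, and unitarily on the tangent space of $D$.

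Complete the chart of $D$ by holomorphic coordinates $x^i$ which are Euclidean on our leaf, and write locally $\tilde\omega=\ii\partial\bar\partial\Phi$. Then $v=\partial_b-\Phi^{i\bar j}\Phi_{b\bar j}\partial_i$, where $\Phi^{i\bar j}$ is the inverse of the leafwise metric. So $\mu$ has components $-\Phi_{b\bar i\bar j}$. All leaves being flat, we have
$$\Phi_{kl\bar i\bar j}=\Phi^{p\bar m}\Phi_{kl\bar m}\Phi_{p\bar i\bar j}.$$
The third derivatives on the right vanish on our leaf. Differentiating in $b$ therefore gives $\partial_k\partial_l\mu=0$. The components of $\mu$ are thus bounded biharmonic functions on $\C^w$, hence constants. So the derivative of the leafwise metric under parallel transport is always a parallel tensor. It follows that parallel transport preserves the Levi-Civita connections of the leaves.

\emph{Step 3: the connection is flat.} Let $u,v$ be horizontal lifts of commuting vector fields on $D$. By Step 2, the vertical field $[u,v]$ is affine on each leaf. Since $d\tilde\omega=0$, it is the leafwise Hamiltonian field of $\pm\tilde\omega(u,v)$. This function is therefore polynomial on each leaf. It is also bounded there, for the same reason as $\mu$. Hence it is constant and $[u,v]=0$.

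Parallel transport now gives $\tilde M\simeq D\times W$ with $\tilde\omega=\omega_D+\Omega$ for a form $\omega_D$ on $D$, and with $J=J_D\oplus J_b$. The integrability of $J$ makes $P$ holomorphic. Translations of $W$ preserve $J$, $\tilde\omega$ and $h$, so they belong to $G$. Finally, $G$ preserves the product structure and the affine structure of $W$. We take for $G_1$ the stabilizer of $D\times\{0\}$.
\end{proof}

\section{The isometry algebra}\label{sec:weights}

In this section we determine the nilradical $\n$ of the Lie algebra $\mf g$ of $G$. We have $\n=\n_1\oplus W$ with $\n_1=\n\cap\mf g_1$. The quotient $\mf g/\n=\mf z\oplus\mf l$ is reductive, with centre $\mf z$ and semisimple part $\mf l$.

\subsection{Weights}
Let $\mf a_{\mf l}\oplus\n_{\mf l}$ be an Iwasawa subalgebra of $\mf l$. Let $\mf r\subset\mf g_1$ be the preimage of $\mf z\oplus\mf a_{\mf l}\oplus\n_{\mf l}$, and $R$ the corresponding solvable group. As $G_1$ is linear, it is the product of $R$ and a compact subgroup. As $D$ is contractible, the isotropy groups in $G_1$ and in $\Aut(D)^0$ are maximal compact, so compact subgroups have fixed points. Hence $R$ is transitive on $D$.

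The identity component of the Zariski closure of the image of $R$ in $\Aut(D)^0$ is the semidirect product of a compact torus and a split solvable group. The torus fixes a point $o$, so the split group is simply transitive, and we use \ref{F2} at $o$. The Lie algebra $\mf t$ of the torus preserves $\mf a$ and each root space, hence centralizes $\mf a$ and the $Z_i$.

A linear Lie algebra has the same derived algebra as its algebraic hull, so $[\mf r,\mf r]$ maps onto $\n_D$. The kernel $\mf k_0$ of the action of $\mf g_1$ on $D$ acts faithfully and semisimply on $W$, while $[\mf r,\mf r]$ acts nilpotently. So $[\mf r,\mf r]\cap\mf k_0=0$, and we identify $[\mf r,\mf r]$ with $\n_D$. Thus
$$\mf r=\mf c\oplus\n_D,$$
where $\mf c$, the preimage of $\mf t\oplus\mf a$, is abelian and projects onto $\mf a$. It is a Cartan subalgebra of $\mf r$. After conjugating $\mf a_{\mf l}$, we may assume that its image in $\mf g/\n$ is $\mf z\oplus\mf a_{\mf l}$. An element of $\mf c\cap\n_1$ acts on $\n_D$ both semisimply and nilpotently, so it lies in $\mf k_0$. The same argument on $W$ shows that it is zero. Since $\n_1$ is $\mf c$-invariant, we get $\n_1\subset\n_D$.

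By a \emph{weight} of a representation of $G_1$ we mean the real part of a generalized eigenvalue of $\mf c$. The kernel of $\mf c\to\mf a$ lies in the isotropy algebra, so weights belong to $\mf a^*$, and so does the differential of $\chi$, which we also denote by $\chi$. The set $\Delta$ of weights of $\n_D$ lies in an open half-space.

Fix a non-empty set of indices. Let $Z$ be the sum of the corresponding $Z_i$, and let $A\in\mf c$ lift the sum of the corresponding $A_i$. Then $[A,Z]=Z$ and $JZ=A$ at $o$, so
\begin{equation}\label{eq:curve}
x+\ii e^s\mapsto\exp(xZ)\exp(sA)\,o
\end{equation}
is a holomorphic immersion $\HH\to D$. Along it $h=\chi(A)s+\mathrm{const}$ is strictly subharmonic. Therefore
$$\chi=-\sum_ic_ie_i\qquad\text{with all }c_i>0 .$$

The next lemma is the analogue of the description of symplectic representations of $j$-algebras in \cite{gpv}. We prove it as one does for nilpotent orbits in Hodge theory.

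\begin{lem}\label{lem:W}
We have $W=W_0\oplus\bigoplus_i(Y_i\oplus T_i)$, where the summands have weights $\frac12\chi$, $\frac12(\chi-e_i)$, $\frac12(\chi+e_i)$. The form $\Omega$ pairs $Y_i$ with $T_i$ and $W_0$ with itself. Moreover $\Omega(Z_iy,y)\neq0$ for $0\neq y\in Y_i$, so $Z_i\colon Y_i\to T_i$ is bijective.
\end{lem}

\begin{proof}
Take $A,Z$ as in \eqref{eq:curve}. The operators $A'=A-\frac12\chi(A)$ and $Z$ belong to $\mf{sp}(W)$. Let $W(\mu)$ be the sum of the generalized eigenspaces of $A'$ with real part $\mu$. Then $ZW(\mu)\subset W(\mu+1)$, and $\Omega$ pairs $W(\mu)$ with $W(-\mu)$.

Along \eqref{eq:curve}, the subspace $e^{-zZ}P(z)$ is holomorphic in $z$ and invariant under real translations. It is therefore a fixed Lagrangian subspace $P_0$. It is $A'$-invariant because $P(e^sz)=e^{sA'}P(z)$. The compatibility of $J_o$ with $\Omega$ says that
$$\langle f,f'\rangle=\ii\,\Omega(e^{2\ii Z}f,\bar f')$$
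is a definite Hermitian form on $P_0$. If $0\ne f\in P_0\cap W(\mu)_\C$, then $\langle f,f\rangle\neq0$ forces $\mu=-k/2$ for an integer $k\geq0$. So $P_0\subset\bigoplus_{\mu\leq0}W(\mu)_\C$. Being Lagrangian, $P_0$ contains every $W(\mu)$ with $\mu<0$.

Let $0\neq f\in W(-k/2)$ be real, with $k\geq1$. Then $a=\Omega(Z^kf,f)\neq0$. For $k=2$ this is impossible, since $a=-\Omega(Zf,Zf)$. For $k\geq3$ we have $Zf\in P_0$ and
$$|\langle f,f\rangle|=\frac{2^k|a|}{k!},\qquad|\langle Zf,f\rangle|=\frac{2^{k-1}|a|}{(k-1)!},\qquad|\langle Zf,Zf\rangle|=\frac{2^{k-2}|a|}{(k-2)!},$$
against the Cauchy--Schwarz inequality. Hence only $\mu=0,\pm\frac12$ occur, and $\Omega(Zf,f)\ne0$ for $0\ne f\in W(-\frac12)$.

Applied to single indices, this shows that the weights of $W$ are $\frac12\chi+\sum\mu_ie_i$ with $\mu_i\in\{0,\pm\frac12\}$. Suppose that $\mu_i\mu_j\neq0$ with $i\ne j$. Applying $Z_i$ and $Z_j$ if necessary, we obtain a weight with $\mu_i=\mu_j=\frac12$. This contradicts the result for the set $\{i,j\}$.
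\end{proof}

We put $m_i=\dim Y_i=\dim T_i$.

\subsection{The constraints given by the lattice}
Since $\tilde M$ is contractible, a compact normal subgroup of $G$ fixes a point, and so is trivial. The nilradical $N$ is therefore simply connected, and $\Gamma\cap N$ is a lattice in $N$ by \ref{F3}. This defines a rational structure on $\n$. Let $C^1=\n$ and $C^{k+1}=[\n,C^k]$, and set
$$V^k=C^k/C^{k+1},\qquad V=\bigoplus_kV^k=\gr\n_1\oplus\gr W .$$
The group $G$ acts on $V$ through $G/N$, and $\Gamma$ preserves a lattice in $V_\Q$.

\begin{lem}\label{lem:balance}
Let $V_0\subset V$ be a rational subspace invariant under $\Gamma$ and $\mf c$. Then the weights of $V_0$, counted with multiplicity, sum to zero. In particular, if $V_0\subset\gr\n_1$ then $V_0=0$.
\end{lem}

\begin{proof}
The stabilizer of $V_0$ is a closed subgroup in which $\Gamma$ is cocompact. The character $|\det_{V_0}|$ is trivial on $\Gamma$, hence on this subgroup. The last assertion holds because $\Delta$ lies in an open half-space.
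\end{proof}

\begin{prop}\label{prop:levi}
The algebra $\mf l$ is compact. Consequently $\n=\n_D\oplus W$.
\end{prop}

\begin{proof}
Otherwise $\mf l$ has a positive restricted root $\alpha\in\Delta$. Consider a corresponding subalgebra $\mf{sl}_2(\R)$, with coroot $\alpha^\vee\in\mf a_{\mf l}$. The module $\gr\n_1\oplus\mf g/\n$ has the same weights as $\mf g_1$. They contain $\Delta$ and lie in $\Delta\cup-\Delta\cup\{0\}$.

Since $\chi(\alpha^\vee)=0$, there is an index $j$ with $e_j(\alpha^\vee)<0$. Then $e_j+\alpha$ is a weight, and the list in \ref{F2} forces $\alpha=\frac12(e_i-e_j)$ for some $i<j$. The $\alpha$-string through $e_j$ is $e_j,\frac12(e_i+e_j),e_i$. For $l\neq i,j$, the string through $e_l$ has one element. So $\alpha^\vee$ corresponds to $2(A_i-A_j)$.

On $W$, the weights take the values $0,\pm1$ at $\alpha^\vee$. Thus $-\alpha$ is not a weight of $V$, and by symmetry neither is $\alpha$. The weight $e_i$ does occur in $V$, since we have just seen that it is not a root of $\mf l$. Hence the largest eigenvalue of $\alpha^\vee$ on $V$ is $2$, and it is simple. So the three-dimensional irreducible representation of $\mf{sl}_2(\R)$ occurs exactly once in $V$. It carries no non-zero invariant skew form. It therefore lies in the kernel of every $\mf{sl}_2(\R)$-invariant skew form on $V$.

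Let $\mathcal E$ be the space of skew forms on $V$ fixed by $[\Gamma,\Gamma]$, and let $V_0$ be their common kernel. It is rational and invariant under $\Gamma$ and $\mf z$. By \ref{F4}, it is invariant under $\mf a_{\mf l}$. Also by \ref{F4}, the non-compact simple factors lie in the Zariski closure of $[\Gamma,\Gamma]$, so they fix each form in $\mathcal E$. Thus $V_0\neq0$.

On the other hand, $[\Gamma,\Gamma]$ acts on $V$ through a Levi subgroup of $G_1$. This subgroup preserves $\Omega$, and $\gr W\simeq W$ as modules over it. So $\mathcal E$ contains a form with kernel $\gr\n_1$. Hence $V_0\subset\gr\n_1$, contradicting Lemma \ref{lem:balance}.

Finally, $\mf r$ is now the preimage of $\mf z$, so $\n_D=[\mf r,\mf r]\subset\n_1$.
\end{proof}

\begin{prop}\label{prop:balls}
All the spaces $X_{ij}$ vanish, so $D$ is a product of balls.
\end{prop}

\begin{proof}
Suppose that $X_{ij}\neq0$, and choose such a pair with $j$ maximal. Let $C^s$ be the last non-zero term of the lower central series. Since $Z_i\in C^3$, we have $s\geq3$. By \ref{F2}, the centre of $\n_D$ is spanned by some of the $Z_l$, and $Z_j$ is not among them. So $e_j$ does not appear in the weights of $C^s\cap\n_D$. By Lemma \ref{lem:balance}, $C^s\cap W\neq0$. Every weight of $W$, except possibly that of $T_j$, has negative $e_j$-coefficient. The same lemma thus gives $C^s\cap T_j\neq0$.

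The space $C^s\cap W$ is spanned by the images of products of $s-1$ root vectors of $\n_D$. Transposing with respect to $\Omega$, we find root vectors $x_1,\dots,x_{s-1}$ and $y\in Y_j$ with
$$x_{s-1}\cdots x_1y\neq0 .$$
We follow the weights along this product, using Lemma \ref{lem:W} and the maximality of $j$. A root vector can send $Y_j$ only to some $T_l$, or to $W_0$ if it lies in $E_j$. It can send $W_0$ only to some $T_l$, and then it lies in $E_l$. It can send $T_l$ only to some $T_{l'}$, and then it lies in $X_{l'l}$.

So after $\epsilon\in\{1,2\}$ steps we reach some $T_l$. If $\epsilon=2$, then $E_j$ and $E_l$ are non-zero. In both cases $Z_l\in C^\epsilon$. The remaining $p=s-1-\epsilon$ steps lead through non-zero spaces $X_{l'l}$ to some $T_m\neq0$. By \ref{F2}, each of them raises the depth of the corresponding $Z$ by two, so $Z_m\in C^{\epsilon+2p}$. Therefore
$$0\neq T_m=Z_mY_m\subset C^{\epsilon+2p+1}=C^{s+p}.$$
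This forces $p=0$, hence $s=3$ and $\epsilon=2$. But then $E_j\neq0$, so $Z_j\in C^2$ and $Z_i\in C^4=0$, a contradiction.
\end{proof}

\begin{theo}\label{thm:nil}
One of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The algebra $\n$ is abelian, $D=\HH^r$, $W=W_0$, and $c_i=1/w$ for all $i$.
\item $W_0=0$, and there is a set $I$ of $w$ indices such that
$$(k_i,m_i,c_i)=(0,1,1/w)\ \text{ for } i\in I,\qquad (k_j,m_j,c_j)=(1,0,2/w)\ \text{ for } j\notin I.$$
So $\n$ is the direct sum of the three-dimensional Heisenberg algebras $\R Z_i\oplus Y_i\oplus T_i$ and $E_j\oplus\R Z_j$.
\end{enumerate}
\end{theo}

\begin{proof}
By the weights, the only possible non-zero brackets in $\n$ are
$$[E_i,E_i]\subset\R Z_i,\qquad E_iY_i\subset W_0,\qquad E_iW_0\subset T_i,\qquad Z_iY_i=T_i .$$
Thus $C^3=\bigoplus_{k_i>0}T_i$ and $C^4=0$. Lemma \ref{lem:balance} for the whole of $V$ gives
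\begin{equation}\label{eq:total}
wc_i=1+k_i\qquad\text{for all } i.
\end{equation}

\emph{Step 1: $C^3=0$.} Suppose not. Lemma \ref{lem:balance} for $V^3$ gives $\sum_{k_i>0}m_i(\chi+e_i)=0$. As all $c_i$ are positive, every index has $k_i>0$ and $m_i>0$, and $c_i=m_i/\sum_l m_l$. Then $V^2\simeq\bigoplus\R Z_i\oplus W'$, where $W'=\sum E_iY_i$. The lemma for $V^2$ gives $c_i=2/\dim W'$. So the $m_i$ have a common value $m$, $c_i=1/r$, and $\dim W'=2r$.

For $0\neq y_i\in Y_i$ and $u,u'\in E_i$ we have
$$2\Omega(uy_i,u'y_i)=-\Omega(y_i,[u,u']y_i).$$
By Lemma \ref{lem:W}, $E_iy_i$ is a symplectic subspace of $W'$ of dimension $2k_i$. These subspaces are mutually orthogonal, because $[E_i,E_l]=0$ and $E_iY_l=0$ for $i\neq l$. Hence all $k_i$ equal $1$, and $w=2r$ by \eqref{eq:total}. From $2w=2rm+\dim W_0$ we get $m=1$ and $W_0=W'$. In particular $V^1\simeq\bigoplus(E_i\oplus Y_i)$.

Now consider
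$$\mf e=\{x\in\n:[v,[v,x]]=0\text{ for all }v\in\n\}.$$
It is a rational subspace containing $C^2$ and invariant under all automorphisms, so it is a sum of weight spaces. Let $u,u'\in E_i$ and $0\ne y\in Y_i$. The vector $uu'y\in T_i$ is determined by $\Omega(y,uu'y)=-\Omega(uy,u'y)$, so it is skew in $u,u'$. Therefore $Y_i\subset\mf e$. On the other hand, if $[u',u]\neq0$ and $v=u'+y$, then
$$[v,[v,u]]=-[u',u]y-u'uy=-\tfrac32[u',u]y\neq0 ,$$
so $\mf e\cap E_i=0$. Thus $\mf e/C^2\simeq\bigoplus Y_i$. Its weights do not sum to zero, which contradicts Lemma \ref{lem:balance}.

\emph{Step 2.} We now have $k_im_i=0$ for all $i$. If $C^2=0$, all $k_i$ and $m_i$ vanish, and \eqref{eq:total} gives (a). Otherwise let $I=\{i:m_i>0\}$ and $d=\sum m_i\leq w$. Lemma \ref{lem:balance} for $C^2$ reads
$$\frac d2\,\chi+\sum_{i\in I}\frac{m_i}2\,e_i+\sum_{k_j>0}e_j=0 .$$
So $d>0$ and $c_i=m_i/d$ for $i\in I$, while $k_j>0$ and $c_j=2/d$ for $j\notin I$. For $i\in I$, equation \eqref{eq:total} gives $m_iw=d\leq w$. Hence $m_i=1$, $d=w$ and $W_0=0$. For $j\notin I$ it gives $k_j=1$.
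\end{proof}

\section{Lattices and number fields}\label{sec:lattices}

In this section we identify $\Gamma$, which we replace freely by subgroups of finite index.

By Theorem \ref{thm:nil}, $D$ is a product of copies of $\HH$ and $\B$. The connected group $G_1$ normalizes their translation groups. Up to translations, it thus acts on the factors by $z\mapsto\alpha z$ and $(z,\xi)\mapsto(|\alpha|^2z,\alpha\xi)$. The logarithms of the dilation factors of the coordinates $z$ give a proper surjective homomorphism $G/N\to\mf a\simeq\R^r$. So we may assume that $U=\Gamma/(\Gamma\cap N)$ maps isomorphically onto a lattice of $\mf a$. As $\mf c$ acts on $V$ through $\mf z$, the group $G$ preserves the weight spaces of $V$. On the space of weight $\mu$, the eigenvalues of $u\in U$ have modulus $e^{\mu(u)}$.

\begin{lem}\label{lem:field}
The $\Q$-algebra $K$ generated by $U$ in $\mathrm{End}(V^1_\Q)$ is a number field, $V^1_\Q$ is one-dimensional over $K$, and $U\subset\OO_K^\times$.
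\end{lem}

\begin{proof}
As $U$ is abelian and preserves a lattice, it suffices to show that $V^1_\Q$ is irreducible. A non-zero rational invariant subspace $V_0$ is the sum of its intersections with the weight spaces. Its weights sum to zero, since $U$ acts on it with determinant $\pm1$.

In case (a), the coefficient of $e_i$ gives $\dim(V_0\cap\R Z_i)=\frac1{2w}\dim(V_0\cap W)$ for all $i$. So $V_0=V^1$.

In case (b), let $p\leq w$ be the number of lines $Y_i$ in $V_0$. For $i\in I$ and $j\notin I$ we get
$$\dim(V_0\cap\R Z_i)=\tfrac12\dim(V_0\cap Y_i)+\frac p{2w},\qquad\dim(V_0\cap E_j)=\frac{2p}w .$$
If $p=0$ then $V_0=0$. Otherwise the first equation forces $p=w$, and $V_0=V^1$.
\end{proof}

In particular, the eigenvalues of $U$ on $V^1_\C$ are the embeddings of $K$, each occurring once.

\begin{prop}\label{prop:w1}
In both cases of Theorem \ref{thm:nil} we have $w=1$.
\end{prop}

\begin{proof}
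(a) Here the argument recovers the result of \cite{dub,dv}. The holomorphic map $P$ on $\HH^r$ is invariant under real translations, so it is constant. Thus $W=\C^w$, and $G_1$ acts on it by complex-linear similarities. The lines $\R Z_i$ give real embeddings $\sigma_i$ of weight $e_i$. The other $2w$ embeddings have weight $\chi/2$. They are not real, since a real one would occur twice.

If $w\geq2$, there is a relation $\varphi_1\bar\varphi_1=\varphi_2\bar\varphi_2$ on $U$ between four distinct embeddings. A Galois automorphism sending $\varphi_1$ to $\sigma_1$ turns it into $\sigma_1\psi_1=\psi_2\psi_3$, with all $\psi_k\neq\sigma_1$. In the corresponding weights, the coefficient of $e_1$ is at least $1-\frac1{2w}$ on the left and at most $0$ on the right. This is a contradiction.

(b) For $i\in I$, the lines $\R Z_i$ and $Y_i$ give real embeddings $\sigma_i$ and $\sigma_i'$. For $j\notin I$, the group $U$ acts on $E_j$ by complex scalars, which gives a non-real pair $\sigma_j,\bar\sigma_j$. Two eigenlines have non-zero bracket exactly when they form one of these pairs. The bracket is rational, so this pairing of the embeddings commutes with the Galois action. It is therefore given by $\sigma\mapsto\sigma\circ*$ for an involution $*$ of $K$. Its fixed field $F$ is totally real.

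For $u\in U$ put $v=u(u^*)^2$. As linear forms in $u$,
$$\log\sigma_i(v)=\chi,\qquad\log\sigma_i'(v)=\tfrac12(\chi+3e_i),\qquad\log|\sigma_j(v)|=\tfrac32e_j .$$
Let $K'$ be the subfield generated by these elements $v$. The form $\frac12(\chi+3e_i)$ appears only once in the list, so $\sigma_i'|_{K'}$ has a unique extension to $K$. Hence $K'=K$. But the embeddings $\sigma_i$, $i\in I$, all agree on $K'$. Thus $w=|I|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dichotomy}, if (i) fails we are in case (a) or (b) of Theorem \ref{thm:nil}, with $w=1$.

\emph{Step 1: the group.} In case (a), $\tilde M=\HH^r\times\C$, the group $N=\R^r\times\C$ acts by translations, and $G$ acts by diagonal maps up to $N$.

In case (b), rename the index in $I$ as $0$ and put $q=r-1$, so that $D=\HH\times\B^q$. The Heisenberg groups of the balls act trivially on $W$, and their orbits in $\B$ are real hypersurfaces. So the holomorphic map $P$ depends only on $z_0$. Let $y$ span $Y_0$. By the proof of Lemma \ref{lem:W}, $P(z_0)=\C(y+z_0Z_0y)$. Writing points of $W$ as $sy+tZ_0y$, the function $\zeta=t-sz_0$ is holomorphic on $\tilde M$. It identifies $\tilde M$ with $X_q$ and $N$ with $N_q$. An element of $G_1$ acting diagonally on $D$ sends $P(z_0)$ to $P(\alpha_0z_0)$, so it multiplies $\zeta$ by a real number $\gamma$. Its determinant on $\n$ is $\gamma^2\prod_{j\ge1}|\alpha_j|^4$, which equals $1$ as in Lemma \ref{lem:balance}. As $G$ is connected, $G\subset G_q$. For $q=0$ this gives (iii), and we now assume $q\geq1$ in case (b).

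\emph{Step 2: splitting the lattice.} In both remaining cases, no weight of $\n$ is zero. Choose $g\in\Gamma$ whose diagonal part does not have the eigenvalue $1$ on $\n$. After conjugation by $N$, the map $g$ is diagonal, and so is every element of $G$ commuting with it. Since $1-g$ is invertible on each $V^k$, the coset $g(\Gamma\cap N)$ is a finite union of $(\Gamma\cap N)$-conjugacy classes. This coset contains the $\Gamma$-conjugacy class of $g$. So the centralizer of $g$ in $\Gamma$ maps onto a subgroup of finite index of $U$. We may thus assume that $\Gamma=(\Gamma\cap N)\rtimes U$ with $U$ diagonal. In both cases $\OO_K^\times$ has rank $r$, so $U$ has finite index in it.

\emph{Step 3: the rational structure.} In case (a), identify $\n_\Q$ with $K$. The coordinates on $\n=\R^r\times\C$ are $U$-equivariant, so they are non-zero multiples of embeddings of $K$. Changing the identification by an element of $K^\times$, we make the $r$ real multiples positive. A diagonal change of coordinates on $\HH^r\times\C$ makes all multiples equal to $1$. Then $\Gamma$ contains $m\OO_K\rtimes U$ for some integer $m>0$. Rescaling by $m$, we get (ii).

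In case (b), the subspace $\{t_0=\dots=t_q=0\}$ of $\n$ is the unique $U$-invariant complement to $C^2$, so it is rational. Identify its rational points with $K$. The coordinates $a,b,a_j$ are non-zero multiples of $\sigma_0$, $\sigma_0\circ*$, $\sigma_j$, where $\sigma_j$ is the embedding by which $U$ acts on $\xi_j$. Changing the sign of the identification, we make the first multiple positive. By weak approximation in $F$, there is $\delta\in\OO_K$ with $\delta^*=-\delta$ and $\imm\sigma_j(\delta)>0$ for all $j\geq1$. After conjugation by a map \eqref{eq:A}, the coordinates $a,b,a_j$ are those of \eqref{eq:Lambda}. The complement generates $\n_\Q$, so $\Gamma\cap N$ is commensurable with $\Lambda$. It thus contains the image of $\Lambda$ under $(x,t)\mapsto(mx,m^2t)$ for some integer $m>0$. This dilation is again induced by a map \eqref{eq:A}, and we get (iv).

\emph{Step 4: the converse.} The metrics were given in Section \ref{sec:prelim}. On a compact Vaisman manifold the Lee field is Killing, so it can be approximated by generators of circle actions. Hence the fundamental group has a central element of infinite order in homology. Now let $\Gamma$ have finite index in the fundamental group of a model in (ii)--(iv). A central element of $\Gamma$ acts trivially on $V^1$, so it lies in $N$. Moreover $\Gamma\cap N$ is torsion in homology, because $V^1$ has no non-zero fixed vector. So no finite cover of these models is Vaisman. Finally, $\Gamma$ is metabelian in case (ii) and not in cases (iii) and (iv), which differ by dimension. The four cases are therefore mutually exclusive.
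\end{proof}

\begin{rmk}
Let $M$ be a compact quotient of a Lie group by a lattice, with a left-invariant complex structure. By Belgun's averaging argument \cite{bel}, an lcK metric whose Lee class has an invariant representative can be replaced by an invariant one. So Theorem \ref{thm:main} also decides the existence of non-invariant lcK metrics with non-exact Lee form whenever $H^1(M,\R)$ is computed by invariant forms, as happens for completely solvable groups.
\end{rmk}

\section{First Gauduchon--Ricci forms}\label{sec:einstein}

We finish with the Einstein problem. By \cite[Section 2]{bo}, an lcK metric satisfies
$$\Ric^{t,1}=\Ric^{Ch,1}+\frac\lambda2\,\beta,\qquad\lambda=(t-1)(n-1),$$
and $\Ric^{t,1}=f\omega$ forces $f=0$ when $\theta$ is not exact. In our setting $\theta$ has no zeros, so it is not exact.

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
In the proof of Theorem \ref{thm:main} we identified $\tilde M$ with a model on which $G$ acts transitively by explicit affine maps, and $\chi$ is given by Theorem \ref{thm:nil}. This determines $e^h$ and the density of $\omega^n$ with respect to the Euclidean volume, up to constant factors.

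In case (ii), both equal $\prod(\imm z_i)^{-1}$. Hence $\Ric^{Ch,1}=-\frac12\beta$ and $\Ric^{t,1}=\frac{\lambda-1}2\beta$. This vanishes exactly for $t=\frac n{n-1}$.

In cases (iii) and (iv), $e^h=\rho_0^{-1}\prod_{j\geq1}\rho_j^{-2}$, while the density is $\rho_0^{-2}\prod_{j\geq1}\rho_j^{-1}$. With $\beta_j=-dd^c\log\rho_j$ we get
$$2\Ric^{t,1}=(\lambda-2)\beta_0+(2\lambda-1)\sum_{j=1}^q\beta_j .$$
This vanishes exactly when $q=0$ and $\lambda=2$, that is, $n=2$ and $t=3$.
\end{proof}

\end{document}
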